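# Diffusion snakes: Green kernel, optimal stopping and the fast diffusion equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A diffusion snake is a Markov process whose states are finite paths. The length of the path moves as a linear diffusion. The path is erased when the length decreases and is prolonged at random when it increases. Diffusion spiders and Le Gall's Brownian snake are examples. We solve the optimal stopping problem for these processes: along each path, the value function obeys a first order equation. For the Brownian snake in $\mathbb R^d$ with any bounded continuous reward $g$ of the tip, this equation is driven by the maximal solution of the fast diffusion equation $\partial_t\rho=\Delta\sqrt\rho$ above the graph of $g$. Discounting leads to a forward–backward Burgers equation. Indicator rewards give back the Dynkin–Le Gall theorem on $\Delta u=4u^2$. We also express the best constant in $\mathbb E\hat W_\tau\le C(\mathbb E\tau)^{1/4}$ through zeros of the Airy function and its derivative.

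## 1. Introduction

Optimal stopping of a linear diffusion can be solved for an arbitrary reward. The value function can be read from the Martin representation of excessive functions (Salminen [26]) or drawn as a concave majorant (Dayanik and Karatzas [6]). Beyond the line, solutions of this generality are rare.

A natural next case is a spider, that is, a diffusion on a star which picks a leg at random whenever it leaves the centre; see Walsh [28] and Barlow, Pitman and Yor [1]. Stopping problems and games for spiders are studied by Ernst [11], Karatzas and Yan [16], and Hobson and Liu [15]. Our starting point is the paper of Lempa, Mordecki and Salminen [22]. They compute the Green kernel and the excessive functions of a diffusion spider and use them to solve several stopping problems.

A spider makes its random choice at one point only. The Brownian snake of Le Gall [19, 21] makes a new choice at every distance from the root. Evans [12] treats diffusions on trees that lie between the two. The state space of the snake is infinite-dimensional. Nevertheless, by theorems of Dynkin [10] and Le Gall [20], the probability that its tip hits a closed set is given by the maximal solution of $\Delta u=4u^2$ outside that set. Hitting probabilities are the value functions of indicator rewards. To our knowledge, no counterpart for general rewards has been known.

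Three other works are related to ours. Kharroubi and Ocello [18] stop each branch of a branching diffusion separately, which is a different problem. Schied [27] solves a control problem by means of superprocesses. Lifshits and Nikitin [23] meet the equation of our Example 7.3 in a pursuit problem for Brownian motion.

There are three main results.

* **Theorem 1** holds for every diffusion snake, and the reward may depend on the whole path. It shows that the value function solves a reflected first order equation along each path. Its value at the root is fixed by one scalar gluing condition.

* **Theorem 2** identifies this equation for the Brownian snake with reward $g(\hat W)$ and discount rate $r=\theta^2/2$. In the continuation region, the value $y(s)$ at the initial segment of length $s$ of a path $w$ satisfies
$$y'(s)=U(w(s),y(s))-\theta y(s),$$
where $U$ is the maximal solution of
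$$\Delta_xU+\partial_v(U^2-2\theta vU)=0\qquad\text{in }\{(x,v):v>g(x)\}.\tag{1}$$
Thus an infinite-dimensional free boundary problem becomes an equation in $d+1$ variables, on a domain known in advance. For $r=0$, with $\rho=U^2$ and $t=-v$, equation (1) is the fast diffusion equation with exponent $1/2$. Solutions of that equation with infinite values are studied by Chasseigne and Vázquez [4].

* **Theorem 3** is a sharp inequality for the tip of the snake, in the spirit of the Dubins–Schwarz inequality [8] for Brownian motion.

Sections 2–4 introduce the processes and their Green kernel. Theorems 1 and 2 are proved in Sections 5 and 6. Section 7 contains four explicit solutions, the last of which yields Theorem 3.

## 2. Definition and existence of a diffusion snake

Let $X$ be a regular recurrent diffusion on $[0,\infty)$, instantaneously reflecting at $0$, for which $+\infty$ is natural. Let $\xi$ be a Markov process with continuous paths in a Polish space $(E,d_E)$, whose laws $\Pi_x$ are Borel in $x$.

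A *path* is a continuous map $w:[0,\zeta_w]\to E$. Its *lifetime* is $\zeta_w$, its *tip* is $\hat w=w(\zeta_w)$, and $w|_a$ is its restriction to $[0,a]$. The distance between two paths is
$$|\zeta_w-\zeta_{w'}|+\sup_s d_E\big(w(s\wedge\zeta_w),w'(s\wedge\zeta_{w'})\big).$$
Under $\Pi_w$, the process $\xi$ follows $w$ up to time $\zeta_w$ and then continues according to $\Pi_{\hat w}$. We use the same symbols for expectations. The state space $\mathcal W$ is a closed set of paths which, together with $w$, contains every $w|_a$ and, $\Pi_w$-a.s., every $\xi|_b$.

The *diffusion snake* $W$ is the following Markov process in $\mathcal W$, with laws $\mathbb P_w$. Its lifetime $\zeta_t=\zeta_{W_t}$ is a copy of $X$. Given the lifetime process, $W$ is an inhomogeneous Markov process, and for $t<t'$,
$$W_{t'}\text{ is distributed as }\xi|_{\zeta_{t'}}\text{ under }\Pi_{W_t|_a},\qquad a=\min_{[t,t']}\zeta.\tag{2}$$

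We assume throughout that $W$ has a continuous strong Markov version, and we work with it. This holds in the two cases that concern us.

* *The Brownian snake.* Here $X$ is reflecting Brownian motion, $\xi$ is Brownian motion in $\mathbb R^d$, and $\mathcal W$ consists of all paths; see [21, Chapter IV].
* *The diffusion spider.* Here $E$ is a star. Started at the centre, $\xi$ picks leg $i$ with probability $p_i$ and runs along it at unit speed. The resulting paths are identified with their tips; see [1, 22].

Let $H_a=\inf\{t:\zeta_t=a\}$. By (2), if $a\le\zeta_w$, then $\mathbb P_w$-a.s. $W_t$ extends $w|_a$ for all $t\le H_a$, and $W_{H_a}=w|_a$.

## 3. Preliminaries for linear diffusions

We use the following standard facts [2, Chapter II]. Let $S$ be the scale function of $X$ and $m$ its speed measure. Fix $r\ge0$ and put
$$\varphi(x)=\mathbb E_xe^{-rH_0},\qquad \psi_a(b)=\varphi(a)\varphi(b)\int_a^b\frac{dS}{\varphi^2}.$$
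Then $\mathbb E_be^{-rH_a}=\varphi(b)/\varphi(a)$ for $b\ge a$. With respect to $m$, the Green function of $X$ killed at $a$ is
$$\varphi(z)\varphi(b)\int_a^{z\wedge b}\frac{dS}{\varphi^2},\qquad z,b>a.\tag{3}$$
For $r>0$, the Green function of $X$ itself, started at $0$, is $\varphi(b)/c_r$, where $c_r=-\frac{d\varphi}{dS}(0+)$.

For reflecting Brownian motion, put $\theta=\sqrt{2r}$. Then
$$S(x)=x,\quad m(dx)=2\,dx,\quad\varphi(x)=e^{-\theta x},\quad c_r=\theta,$$
and $\psi_a(b)\sim b-a$ as $b\downarrow a$.

## 4. Green kernel

For a Borel function $f\ge0$ on $\mathcal W$ and $a\le\zeta_w$, define
$$G_r^af(w)=\mathbb E_w\int_0^{H_a}e^{-rt}f(W_t)\,dt,\qquad Kf(w)=\frac1{\varphi(\zeta_w)}\,\Pi_w\int_{(\zeta_w,\infty)}\varphi(b)f(\xi|_b)\,m(db).$$
We write $G_r$ when $H_a$ is replaced by $\infty$. For the spider, the next result is a form of the Green kernel found in [22].

**Proposition 1.**

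(a) $\displaystyle G_r^af(w)=\varphi(\zeta_w)\int_a^{\zeta_w}Kf(w|_s)\,\frac{dS(s)}{\varphi(s)}$.

(b) *If $r>0$ and $\zeta_w=0$, then $G_rf(w)=Kf(w)/c_r$.*

(c) *If $\zeta_w=a$, then $\Pi_w[G_r^af(\xi|_b)]/\psi_a(b)$ increases to $Kf(w)$ as $b\downarrow a$.*

*Proof.* Let $z=\zeta_w$ and $I_t=\min_{[0,t]}\zeta$. Since $\{I_t>s\}=\{t<H_s\}$ for $s<z$, formula (3) gives
$$\int_0^\infty e^{-rt}\,\mathbb P_w(I_t\in ds,\ \zeta_t\in db)\,dt=\frac{\varphi(z)\varphi(b)}{\varphi(s)^2}\,dS(s)\,m(db),\qquad 0<s<z\wedge b.$$
Together with (2), this proves (a). Part (b) follows in the same way from the Green function of $X$.

By (a) and the Markov property of $\xi$, the quotient in (c) is the average over $s\in(a,b)$, with weight $dS/\varphi^2$, of
$$\frac1{\varphi(a)}\,\Pi_w\int_{(s,\infty)}\varphi(b')f(\xi|_{b'})\,m(db').$$
This expression increases to $Kf(w)$ as $s\downarrow a$. ∎

## 5. Optimal stopping

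Let $g:\mathcal W\to[0,\infty)$ be the reward. For $r>0$ we consider
$$V(w)=\sup_\tau\mathbb E_w\big[e^{-r\tau}g(W_\tau);\ \tau<\infty\big].$$
For $r\ge0$ we also consider the problem in which the snake is absorbed at time $H_a$ and then pays $v\ge0$:
$$V_{a,v}(w)=\sup_{\tau\le H_a}\mathbb E_w\big[e^{-r\tau}g_v(W_\tau)\big],\qquad \zeta_w\ge a.$$
Here $g_v=g$ on $\{\zeta_w>a\}$ and $g_v=v$ on $\{\zeta_w=a\}$. We abbreviate $V_v=V_{0,v}$.

The *gain* at $w$ measures what a short fresh prolongation of $w$ adds to the payment $v$:
$$U(w,v)=\lim_{b\downarrow a}\frac{\Pi_w[V_{a,v}(\xi|_b)]-v\,\varphi(b)/\varphi(a)}{\psi_a(b)},\qquad a=\zeta_w.\tag{4}$$
By convention $U(w,\infty)=0$.

**Theorem 1.** *Let $g$ be lower semicontinuous. Then (4) is an increasing limit in $[0,\infty]$. The function $U(w,\cdot)$ is convex, nonincreasing, right-continuous, and infinite on $[0,g(w))$. Fix $w$ and $v$, and put $y(s)=V_v(w|_s)$.*

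(a) *The function $y$ is the least $[0,\infty]$-valued Borel function with $y(0)=v$ and*
$$\frac{y(t)}{\varphi(t)}\ \ge\ \frac{y(s)}{\varphi(s)}+\int_s^tU(w|_a,y(a))\,\frac{dS(a)}{\varphi(a)},\qquad 0\le s\le t\le\zeta_w.\tag{5}$$

(b) *Let $g$ be bounded and continuous, and let $v\ge g(w|_0)$. Then $y$ is the only continuous solution of (5) such that $y(0)=v$, $y(s)\ge g(w|_s)$, and equality holds in (5) on every interval where $y(s)>g(w|_s)$. The stopping time $\inf\{t:V_v(W_t)=g(W_t)\}\wedge H_0$ is optimal.*

(c) *Let $g$ be bounded and continuous, and let $r>0$. Then $V(w)=V_{v_0}(w)$, where*
$$v_0=\min\{v\ge0:\ U(w|_0,v)\le c_rv\}.$$
*The first entrance time of $\{V=g\}$ is optimal.*

The proof uses the classical penalty method, which amounts to allowing stopping only at Poisson times; see, e.g., [9]. The penalized value is a potential, so Proposition 1 describes it along every path.

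**Lemma 1.** *Let $g$ be bounded and continuous, and let $\lambda>0$. There is a unique bounded Borel function $F=V^\lambda_{a,v}$ such that*
$$F(w)=v\,\frac{\varphi(\zeta_w)}{\varphi(a)}+G_r^af(w),\qquad f=\lambda(g-F)^+.\tag{6}$$
*It is convex, nondecreasing and 1-Lipschitz in $v$, and it increases to $V_{a,v}$ as $\lambda\uparrow\infty$. For $a\le s\le\zeta_w$,*
$$V^\lambda_{a,v}(w)=V^\lambda_{s,v'}(w),\qquad v'=V^\lambda_{a,v}(w|_s).\tag{7}$$
*If $v\ge g(w|_a)$, the entrance time $\tau^*$ of $\{V_{a,v}=g_v\}$ is optimal, $W_{\tau^*}$ lies in this set, and $V_{a,v}(w)=\mathbb E_w[e^{-r\sigma}V_{a,v}(W_\sigma)]$ for all stopping times $\sigma\le\tau^*$.*

*Proof.* Put
$$h_r(w)=\mathbb E_we^{-rH_a},\qquad Q=\lambda G^a_{r+\lambda},\qquad T_\lambda F=Q(g\vee F)+vh_{r+\lambda}.$$
The function $Q^n1$ is at most the probability that an independent Poisson process of rate $\lambda$ has at least $n$ points before $H_a$. Hence $Q^n1\to0$. The iterates $T_\lambda^n0$ increase to a fixed point $F\le v\vee\sup g$. Since $|T_\lambda F_1-T_\lambda F_2|\le Q|F_1-F_2|$, the iterates of every bounded function converge to $F$.

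The iteration gives joint measurability in $(a,v,w)$ and the stated properties in $v$. Since $h_r=h_{r+\lambda}+Qh_r$, the fixed point equation reads
$$F-vh_r=Q(F-vh_r)+G^a_{r+\lambda}f.$$
By the resolvent equation, this is equivalent to (6). For $\mu>\lambda$, the resolvent equation also gives
$$F=vh_{r+\mu}+G^a_{r+\mu}(\mu F+f)\le T_\mu F.$$
Hence $F\le V^\mu_{a,v}$. Identity (7) follows from the strong Markov property at $H_s$ and from uniqueness, applied on the set of extensions of $w|_s$.

By (6) and the strong Markov property, for stopping times $\sigma\le\tau\le H_a$,
$$\mathbb E_w\big[e^{-r\sigma}F(W_\sigma)\big]=\mathbb E_w\Big[e^{-r\tau}F(W_\tau)+\int_\sigma^\tau e^{-rt}f(W_t)\,dt\Big].\tag{8}$$
In particular $F(W_t)$ is right-continuous, by the optional section theorem.

Let $\bar V=\lim_\lambda V^\lambda_{a,v}$. Since $F\ge Qg$, and $Qg\to g$ on $\{\zeta_w>a\}$, we have $\bar V\ge g_v$. Then (8) gives $\bar V\ge V_{a,v}$. Conversely, let $\tau_\lambda$ be the entrance time of $\{F\le g_v\}$. Since $f(W_t)=0$ before $\tau_\lambda$, (8) gives
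$$F(w)\le\mathbb E_w[e^{-r\tau_\lambda}g_v(W_{\tau_\lambda})].$$
Thus $\bar V=V_{a,v}$.

The times $\tau_\lambda$ increase to some $\tau\le\tau^*$. If $v\ge g(w|_a)$, then $g_v(W_t)$ is upper semicontinuous on $[0,H_a]$. Therefore
$$\bar V(w)\le\mathbb E_w[e^{-r\tau}g_v(W_\tau)]\le\mathbb E_w[e^{-r\tau}\bar V(W_\tau)]\le\bar V(w).$$
So $\tau$ is optimal, $\bar V(W_\tau)=g_v(W_\tau)$, and $\tau=\tau^*$. The last assertion follows because, by (8), $\mathbb E_w[e^{-r\sigma}\bar V(W_\sigma)]$ is nonincreasing in $\sigma$. ∎

*Proof of Theorem 1.* Assume first that $g$ is bounded and continuous. For $a=\zeta_w$ put
$$U^\lambda(w,v)=K\big(\lambda(g-V^\lambda_{a,v})^+\big)(w).\tag{9}$$
This function is nonincreasing in $v$. By Proposition 1(c), it is the increasing limit (4) formed with $V^\lambda_{a,v}$. Hence it is convex and lower semicontinuous in $v$, and it increases with $\lambda$.

Exchanging the two increasing limits, we see that (4) exists and that $U^\lambda\uparrow U$. So $U$ is convex, nonincreasing and lower semicontinuous in $v$, and therefore right-continuous. If $v<g(w)$, the numerator in (4) has lower limit at least $g(w)-v$, and so $U(w,v)=\infty$.

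(a) Let $y^\lambda(s)=V^\lambda_{0,v}(w|_s)$. By (6), (7) and Proposition 1(a),
$$\frac{y^\lambda(t)}{\varphi(t)}=\frac{y^\lambda(s)}{\varphi(s)}+\int_s^tU^\lambda(w|_a,y^\lambda(a))\,\frac{dS(a)}{\varphi(a)}.\tag{10}$$
For $\lambda\ge\mu$ the integrand is at least $U^\mu(w|_a,y(a))$. Letting $\lambda\to\infty$ and then $\mu\to\infty$ gives (5).

Let $\tilde y$ be another solution of (5) starting at $v$, and suppose that $y^\lambda(t)>\tilde y(t)$. Put $s=\sup\{a\le t:y^\lambda(a)\le\tilde y(a)\}$. Since $y^\lambda$ is continuous and $\tilde y/\varphi$ is nondecreasing, $y^\lambda(s)\le\tilde y(s)$. On $(s,t]$ we have $U^\lambda(w|_a,y^\lambda(a))\le U(w|_a,\tilde y(a))$. Then (5) and (10) give $y^\lambda(t)\le\tilde y(t)$, a contradiction. Hence $y\le\tilde y$. The same argument applies from any initial height.

A lower semicontinuous $g$ is an increasing limit of bounded continuous rewards. The corresponding values and gains increase to those of $g$, and the stated properties of $U$ persist. Inequality (5) passes to the limit as above. Minimality persists because a solution of (5) for $U$ is also a solution for every smaller gain.

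(b) The function $y/\varphi$ is nondecreasing and lower semicontinuous, hence left-continuous. Fix $s<\zeta_w$. For $v'\ge g(w|_s)$ and $t>s$,
$$v'\,\frac{\varphi(t)}{\varphi(s)}\le V_{s,v'}(w|_t)\le\mathbb E_w\Big[v'\vee\sup_{H_t\le t'\le H_s}g(W_{t'})\Big].$$
As $t\downarrow s$ we have $H_t\uparrow H_s$, so both bounds tend to $v'$. By (7), $y(t)=V_{s,y(s)}(w|_t)$. Thus $y$ is continuous.

Suppose that $y(s)>v':=g(w|_s)$, and put $\tilde y(t)=V_{s,v'}(w|_t)$. There are $\mu$ and $\varepsilon>0$ such that $\tilde y<y^\mu$ on $[s,s+\varepsilon]$. On this interval, for $\lambda\ge\mu$,
$$U^\lambda(w|_t,y^\lambda(t))\le U(w|_t,y^\lambda(t))\le U(w|_t,\tilde y(t)).$$
The last function is integrable, by (5) for $\tilde y$. Where it is finite, the convex function $U(w|_t,\cdot)$ is continuous at $y(t)$. Dominated convergence in (10) now gives equality in (5) on $[s,s+\varepsilon]$. By continuity, equality holds on every interval where $y(s)>g(w|_s)$.

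Any other solution $\tilde y$ with the listed properties satisfies $\tilde y\ge y$, by (a). On an interval where $\tilde y>y$, it solves (5) with equality, so $(\tilde y-y)/\varphi$ is nonincreasing there. Hence $\tilde y=y$. Optimality of the stopping time is part of Lemma 1.

(c) For $r>0$, the proof of Lemma 1 also applies with $H_a$ replaced by $\infty$ and $h_r$ by $0$. It gives the optimal stopping time, and functions $F^\lambda=G_r(\lambda(g-F^\lambda)^+)$ that increase to $V$.

Let $o=w|_0$ and $v^\lambda=F^\lambda(o)$. As in (7), $F^\lambda(w)=V^\lambda_{0,v^\lambda}(w)$. Hence $V(w)=V_{V(o)}(w)$. By Proposition 1(b),
$$U^\lambda(o,v^\lambda)=c_rv^\lambda.$$
Therefore $U^\lambda(o,V(o))\le c_rV(o)$ for all $\lambda$. If $v<V(o)$, then $U(o,v)\ge c_rv^\lambda>c_rv$ for large $\lambda$. Thus $V(o)=v_0$. ∎

## 6. The Brownian snake and the fast diffusion equation

Let $W$ be the Brownian snake in $\mathbb R^d$, and let the reward be $g(\hat w)$, where $g:\mathbb R^d\to[0,M]$. Until time $H_a$, the part of the snake above height $a$ is again a Brownian snake. Hence $U(w,v)$ and $U^\lambda(w,v)$ depend on $w$ only through $x=\hat w$. Put
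$$\Omega=\{(x,v):v>g(x)\},\qquad \mathcal LZ=\Delta_xZ+\partial_v(Z^2-2\theta vZ).$$
By a *solution* we mean a locally Lipschitz function $Z\ge0$ on $\Omega$ such that $\mathcal LZ=0$ in distributions and $Z\le\theta v$ for $v>M$. No condition is imposed as $|x|\to\infty$.

**Theorem 2.** *Let $g$ be continuous. Then $U$ is a solution, and it dominates every other solution.*

*If $r=0$, any solution that is nonincreasing in $v$ and tends to $\infty$ at every point $(x,g(x))$ with $0<g(x)<M$ is equal to $U$.*

Since $U$ is right-continuous in $v$ and infinite below the graph of $g$, Theorems 1 and 2 together determine the value function and an optimal rule.

We need the Keller–Osserman estimate [17, 25]. Let $p>1$, $c>0$ and $c'\ge0$. Let $J\ge0$ be continuous on a ball with centre $x_0$ and radius $\ell$, with $\Delta J\ge cJ^p-c'$ in distributions. Then
$$J(x_0)\le C(d,p)\,(c\ell^2)^{-1/(p-1)}+(c'/c)^{1/p}.\tag{11}$$
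This follows by comparison with $(c'/c)^{1/p}$ plus a multiple of $(\ell^2-|x-x_0|^2)^{-2/(p-1)}$. The idea of replacing conditions at infinity by local estimates comes from Brezis [3] and Herrero and Pierre [14].

**Lemma 2.** *Let $B$ be the open ball with centre $x_0$ and radius $\ell$, and let $O\subset B\times(0,\infty)$ be open. Let $Z_1,Z_2$ be locally Lipschitz on $O$, with $\mathcal LZ_1\ge0\ge\mathcal LZ_2$. Assume that*

* *$Z_1$ is bounded above on bounded sets, and $Z_1\le\theta v$ for $v>M$;*
* *$Z_2\ge0$ and $\partial_vZ_2\le0$;*
* *$Z_1\le Z_2$ near each point of $\partial O\cap(B\times(0,\infty))$.*

*Let $D=(Z_1-Z_2)^+$ on $O$ and $D=0$ elsewhere. Then, for $N>M$,*
$$\int_0^NvD(x_0,v)^2\,dv\le C(d,N)\,\ell^{-4}.$$

*Proof.* The function $D$ is locally Lipschitz on $B\times(0,\infty)$, and its support there lies in $O$. With $Z=Z_1-Z_2$ and $\Phi_i=Z_i-\theta v$, we have
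$$\Delta Z+\partial_v(Z^2+2\Phi_2Z)\ge0.$$
Test this against $2D$ times a nonnegative test function. Dropping the term $|\nabla_xD|^2$ and using $\partial_v\Phi_2\le-\theta$, we obtain
$$\Delta D^2+\partial_vA\ge2\theta D^2,\qquad A=\tfrac43D^3+2\Phi_2D^2.\tag{12}$$
We have $A\ge\frac43D^3-2\theta vD^2$ everywhere. If $v>M$ and $D>0$, then $\Phi_2<\Phi_1\le0$, so $A=\frac23D^2(2\Phi_1+\Phi_2)\le0$.

Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,N]$ and to $0$ on $[2N,\infty)$. Multiply (12) by $(v-\eta)^+\chi(v)$ and integrate in $v$. Since $\chi'A\ge0$,
$$\Delta\int(v-\eta)^+\chi D^2\,dv\ \ge\ \int_\eta^\infty\chi\,\big(\tfrac43D^3-2\theta\eta D^2\big)\,dv.$$
Let $\eta\downarrow0$ and put $J=\int v\chi D^2\,dv$. Hölder's inequality gives
$$\Delta J\ge\tfrac43\int\chi D^3\,dv\ge\tfrac23N^{-2}J^{3/2}.$$
Now apply (11). ∎

*Proof of Theorem 2.*

*Step 1: the penalized equation.* Let $\alpha=\sqrt{2(r+\lambda)}$. The equation $F=T_\lambda F$ gives, for $v'\ge v$,
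$$V^\lambda_{0,0}(w)\le M(1-e^{-\alpha\zeta_w}),\qquad V^\lambda_{0,v'}(w)-V^\lambda_{0,v}(w)\ge(v'-v)e^{-\alpha\zeta_w}.$$
Also $V^\lambda_{0,v}\le v$ for $v\ge M$. Inserting these bounds in (4), we find that $U^\lambda\le\alpha M$, that $U^\lambda$ is $\alpha$-Lipschitz in $v$, and that $U^\lambda\le\theta v$ for $v\ge M$.

Put $\Phi=U^\lambda-\theta v$ and $y_s=V^\lambda_{0,v}(\xi|_s)$, with $v$ in a bounded set. By (10), $dy_s=\Phi(\xi_s,y_s)\,ds$. By (7), (9) and the Markov property,
$$U^\lambda(x,v)=\Pi_x\Big[\int_0^h2\lambda e^{-\theta s}(g(\xi_s)-y_s)^+ds+e^{-\theta h}U^\lambda(\xi_h,y_h)\Big].\tag{13}$$

Let $P_h$ be the Brownian semigroup, acting on $x$. Since $|y_h-v|\le Ch$, identity (13) shows that $|P_hU^\lambda-U^\lambda|\le Ch$. Hence $U^\lambda(\cdot,v)$ is continuous and has a bounded Laplacian. Being bounded, it is Lipschitz.

Consequently $y_h=v+h\Phi(\xi_h,v)+O(h^{3/2})$ in $L^1$. For $v>0$, (13) becomes, locally uniformly,
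$$\frac{P_hU^\lambda-U^\lambda}h+P_h\Big[\frac{U^\lambda(\cdot,v+h\Phi)-U^\lambda(\cdot,v)}h\Big]-\theta U^\lambda+2\lambda(g-v)^+=o(1).$$
The quotient in brackets converges boundedly and a.e. to $\Phi\,\partial_vU^\lambda$. Therefore, in distributions,
$$\mathcal LU^\lambda=-4\lambda(g-v)^+\qquad\text{on }\mathbb R^d\times(0,\infty).\tag{14}$$

*Step 2: $U$ is a solution.* Let $g<v_0$ on a ball $B$, and let $N>M\vee v_0$. Put $\Psi=\int_{v_0}^NU^\lambda\,dv$. Integrate (14) over $(v_0,N)$ and use $0\le U^\lambda(\cdot,N)\le\theta N$. On $B$ we get
$$\Delta\Psi\ \ge\ U^\lambda(\cdot,v_0)^2-2\theta N\,U^\lambda(\cdot,v_0)\ \ge\ \frac{\Psi^2}{2N^2}-2\theta^2N^2.$$
By (11), $\Psi$ is locally bounded in $B$, uniformly in $\lambda$. Moreover $U^\lambda(x,v)\le\Psi(x)/(v-v_0)$ for $v_0<v\le N$. So the functions $U^\lambda$ are locally uniformly bounded on $\Omega$.

Convexity then bounds $\partial_vU^\lambda$ locally. Equation (14) bounds $\Delta U^\lambda$, and the interior gradient estimate bounds $\nabla_xU^\lambda$. Thus $U^\lambda\to U$ locally uniformly on $\Omega$, and $U$ is a solution.

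*Step 3: maximality.* Let $Z$ be a solution, $B$ a ball and $\varepsilon>0$. Put
$$O=\{(x,v):x\in B,\ v>(g(x)-\varepsilon)^+\},\qquad Z_1(x,v)=Z(x,v+2\varepsilon)-2\theta\varepsilon.$$
Then $Z_1$ is continuous on $\bar O$, and $\mathcal LZ_1=4\theta^2\varepsilon\ge0$.

On the compact set $\{(x,g(x)-\varepsilon):x\in\bar B,\ g(x)\ge\varepsilon\}$, the continuous functions $U^\lambda$ increase to $\infty$. By Dini's theorem they do so uniformly. For large $\lambda$, Lemma 2 therefore applies with $Z_2=U^\lambda$. Since $U\ge U^\lambda$,
$$\int_{g(x_0)}^Nv\,\big[(Z_1-U)^+(x_0,v)\big]^2\,dv\le C(d,N)\,\ell^{-4}.$$
Letting $\ell\to\infty$ and then $\varepsilon\to0$ gives $Z\le U$.

*Step 4: the last assertion.* Let $r=0$ and let $Z$ be such a solution. Apply Lemma 2 on $\Omega\cap(B\times(0,\infty))$, with $Z_1(x,v)=U(x,v+\varepsilon)$ and $Z_2=Z$. The boundary hypothesis holds because $Z_1$ is continuous up to the boundary and vanishes for $v>M-\varepsilon$. Letting $\ell\to\infty$ and $\varepsilon\to0$ gives $U\le Z$. By Step 3, $U=Z$. ∎

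**Corollary 1.** *If $g$ is only upper semicontinuous, the limit (4) still exists on $\Omega$ and is the maximal solution.*

*Proof.* Take continuous $g_n\downarrow g$ with $g_n\le M$. Let $V^n_v$ and $U_n$ be the corresponding values and gains. By the estimates of Step 2, $U_n$ decreases locally uniformly on $\Omega$ to a solution $U_\infty$. This solution is maximal, because every solution on $\Omega$ restricts to a solution on $\{v>g_n\}$.

Fix $(x,v)\in\Omega$ and a path $w$ starting at $x$. Consider only those $n$ for which $g_n(x)<v$. Let $\tau_n$ be the optimal time for $g_n$, and let $\sigma=\min_{n\le k\le j}\tau_k$. By Lemma 1,
$$V^j_v(w)=\mathbb E_w[e^{-r\sigma}V^j_v(W_\sigma)]\le\mathbb E_w[e^{-r\sigma}(g_n)_v(W_\sigma)].$$
Let $j\to\infty$ and then $n\to\infty$. By upper semicontinuity, the stopping time $\liminf_k\tau_k$ earns at least $\lim_jV^j_v(w)$ with the reward $g$. Hence $V^n_v(w)\downarrow V_v(w)$.

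Near $(x,v)$, each function $s\mapsto V^n_v(w|_s)$ solves $y'=U_n(w(s),y)-\theta y$. So $V_v(w|_s)$ solves this equation with $U_\infty$. Brownian motion leaves a fixed neighbourhood of $x$ before time $b$ with probability $o(b)$, and $V_v$ is bounded. Thus the limit (4) equals $U_\infty(x,v)$. ∎

**Remark 1.** Let $r=0$ and let $g$ be the indicator of a closed set. For $v\le1$, the value $V_v$ equals $v$ plus $(1-v)$ times a hitting probability. Hence $U=2(1-v)^+u(x)$ for some function $u$. Corollary 1 then says that $u$ is the maximal nonnegative solution of $\Delta u=4u^2$ outside the set. This is the theorem of [10, 20].

**Remark 2.** For $r>0$, the function $\Phi=U-\theta v$ solves
$$\tfrac12\Delta\Phi+\Phi\,\partial_v\Phi=2rv.$$
This is the forward–backward Burgers equation used as a model for recirculating boundary layers; see [5]. By Theorem 1(c), the value at the trivial path $x$ is the least $v$ with $\Phi(x,v)\le0$. It is therefore the interface between the forward and backward regions.

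## 7. Examples of optimal stopping

### 7.1. The diffusion spider

Let $g(b,i)$ be bounded and continuous on the star. On each leg, regard $V_v/\varphi$ as a function of $\psi_0/\varphi$. By [6], it is the least nonnegative concave majorant of $g_v/\varphi$. The limit (4) at the centre is the weighted mean of the initial slopes of these majorants. So Theorem 1(c) reads
$$V(\mathbf 0)=\min\Big\{v\ge0:\ \sum_ip_i\sup_{b>0}\frac{(g(b,i)-v\varphi(b))^+}{\psi_0(b)}\le c_rv\Big\}.$$
This solves the stopping problem of [22] for every such reward, with no assumption on the shape of the stopping region.

### 7.2. Stopping near a point

Consider the Brownian snake with $d\le3$, $r=0$ and $g(x)=(M-|x|^{(4-d)/2})^+$. With $t=(M-v)^+$, the gain is
$$U(x,v)=\frac{(4-d)\,t}{|x|^2-t^{4/(4-d)}}.$$
Indeed, differentiation shows that this function, which is of Barenblatt type, solves $\Delta U=\partial_tU^2$. It satisfies the criterion in the last part of Theorem 2.

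In the plane, this is the problem of minimizing $\mathbb E|\hat W_\tau|$ when absorption costs $z_0<|w(0)|$. The minimal cost $z(s)$ at $w|_s$ satisfies
$$z'(s)=-\frac{2z(s)}{|w(s)|^2-z(s)^2},\qquad z(0)=z_0,$$
as long as $z(s)<|w(s)|$. It is optimal to stop as soon as the distance of the tip from the origin equals $z$, computed along the current path.

### 7.3. A linear reward

Let $d=1$, $r=0$ and $g(x)=x^+$. We claim that
$$U(x,v)=\frac1{v-x},\qquad v>x^+.$$
Let $U_M$ be the gain for $g\wedge M$. Lemma 2 on $\{v>x^+\}$, with $Z_1=U_M(x,v+\varepsilon)$ and $Z_2=1/(v-x)$, gives $U_M\le1/(v-x)$. Hence $U=\lim_MU_M$ is finite and satisfies $\mathcal LU=0$.

Waiting for absorption earns $v$, so the reward may be replaced by $x\vee v$. Translation and Brownian scaling then give $U=c/(v-x)$. We have $c>0$, because the quotients in (4) are positive. The equation $\mathcal LU=0$ forces $c=1$.

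By Theorem 1(a), the value solves
$$y'(s)=\frac1{y(s)-w(s)}$$
until it meets the path. Up to a linear time change, the value function is thus the chordal Loewner flow driven by the current path of the snake.

### 7.4. A linear reward with a running cost

Let $a_1=-2.3381\ldots$ and $a_1'=-1.0187\ldots$ be the largest zeros of the Airy function $\mathrm{Ai}$ and of $\mathrm{Ai}'$. Put $\delta=a_1'-a_1$.

**Theorem 3.** *Let $W$ be the one-dimensional Brownian snake started from the trivial path at $0$. Every integrable stopping time $\tau$ satisfies*
$$\mathbb E\hat W_\tau\le\Big(\frac{4\delta}3\Big)^{3/4}(\mathbb E\tau)^{1/4}.$$
*Equality holds for a stopping time with mean $4\delta/3$. Hence the constant $(4\delta/3)^{3/4}=1.527\ldots$ is the best possible.*

*Proof.*

*Step 1: a travelling wave.* For $z>0$ let
$$\beta(z)=\frac{\mathrm{Ai}'(a_1+z)}{\mathrm{Ai}(a_1+z)}.$$
This is the drift of the Ferrari–Spohn diffusion [13]. Airy's equation gives
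$$\beta'+\beta^2=a_1+z,\qquad\text{hence}\qquad\beta''+2\beta\beta'=1.$$
On $(0,\delta)$ the function $\beta$ decreases from $+\infty$ to $0$, and on $(\delta,\infty)$ it is negative. Since $\mathrm{Ai}'(z)/\mathrm{Ai}(z)=-\sqrt z+O(1/z)$ as $z\to\infty$ [24, Chapter 9], $\beta'$ is bounded at infinity.

For $0<\varepsilon<\delta$, let $\beta_\varepsilon$ equal $\beta$ on $[\varepsilon,\infty)$, and continue it to the left by its tangent at $\varepsilon$. Then $\beta_\varepsilon$ is Lipschitz and $C^1$. The function $f_\varepsilon=\beta_\varepsilon''+2\beta_\varepsilon\beta_\varepsilon'$ has at most linear growth. It equals $1$ to the right of $\varepsilon$ and is negative to the left; we set $f_\varepsilon(\varepsilon)=1$.

For a path $w$ starting at $0$, solve
$$y'=\beta_\varepsilon(y-w),\qquad y(0)=\delta,$$
and put
$$F_\varepsilon(w)=y(\zeta_w),\qquad q(w)=\tfrac14f_\varepsilon(F_\varepsilon(w)-\hat w).$$
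The function $F_\varepsilon$ is continuous. The sign of $\beta_\varepsilon$ gives
$$|F_\varepsilon(w)-\delta|\le\sup|w|.\tag{15}$$

Moreover,
$$\liminf_{\varepsilon\to0}F_\varepsilon(w)\ge\hat w.\tag{16}$$
This is clear if $\zeta_w=0$. Otherwise fix $\eta>0$, and choose a final interval of length $h>0$ on which $w>\hat w-\eta$. If $y(\zeta_w)<\hat w-\eta$, then following the equation backwards shows that $y<w$ and $y'\ge\beta(\varepsilon)$ on that whole interval. Thus $y(\zeta_w-h)\le\hat w-h\beta(\varepsilon)$, which contradicts (15) for small $\varepsilon$.

*Step 2: integrability.* Let $W_t^*=\sup_{s\le t}|\hat W_s|$. Every initial segment of $W_t$ is an earlier state of the snake, so $\sup|W_t|\le W_t^*$.

Given the lifetime, $\hat W_t-\hat W_s$ is centred Gaussian with variance $\zeta_s+\zeta_t-2\min_{[s,t]}\zeta$. Kolmogorov's criterion and scaling give $\mathbb E(W^*_t)^2=C\sqrt t$ with $C<\infty$. Put $Y=\sup_t(W^*_t-t/8)$. Then
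$$Y\le W_1^*+\sum_{n\ge0}\big(W^*_{2^{n+1}}-2^{n-3}\big)^+.$$
Since $(x-c)^+\le x^2/(4c)$, it follows that $\mathbb EY<\infty$.

*Step 3: Dynkin's formula.* We show that, for every integrable $\tau$,
$$\mathbb EF_\varepsilon(W_\tau)=\delta+\mathbb E\int_0^\tau q(W_t)\,dt.\tag{17}$$
Formulas of this kind are due to Dhersin and Serlet [7]. We derive this one from Proposition 1.

For $b\ge a=\zeta_w$, let $k(b)=\Pi_wF_\varepsilon(\xi|_b)$. Itô's formula for $\beta_\varepsilon(y(b)-\xi_b)$ gives $k''(b)=2\,\Pi_wq(\xi|_b)$. Hence, for $r>0$,
$$K(rF_\varepsilon-q)(w)=\int_a^\infty e^{-\theta(b-a)}(\theta^2k-k'')\,db=y'(a)+\theta y(a).$$
All integrals converge absolutely, by (15). Since $y'(0)=\beta(\delta)=0$, parts (a) and (b) of Proposition 1 give
$$G_r(rF_\varepsilon-q)(w)=\big(F_\varepsilon(w)-e^{-\theta\zeta_w}\delta\big)+e^{-\theta\zeta_w}\delta=F_\varepsilon(w).$$
Apply the strong Markov property at a bounded $\tau$ and let $r\to0$. This proves (17) for bounded $\tau$.

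For integrable $\tau$, apply this to $\tau\wedge n$. The left side converges by (15) and the bound $W^*_\tau\le Y+\tau/8$. The right side converges by monotone convergence, since $q\le\frac14$.

*Step 4: the inequality.* From (15)–(17) and Fatou's lemma,
$$\mathbb E\hat W_\tau\le\delta+\tfrac14\mathbb E\tau.$$
For $\kappa>0$, the process $\kappa^{-1}W_{\kappa^4t}(\kappa^2\,\cdot)$ is again a Brownian snake. Therefore
$$\mathbb E\hat W_\tau\le\kappa\delta+\frac{\mathbb E\tau}{4\kappa^3}.\tag{18}$$
Minimizing over $\kappa$ gives the stated inequality.

*Step 5: equality.* Let
$$\tau_\varepsilon=\inf\{t:F_\varepsilon(W_t)-\hat W_t\le\varepsilon\}.$$
For $t\le\tau_\varepsilon$ we have $y-W_t\ge\varepsilon$ along the whole path $W_t$, because its initial segments are earlier states. Up to this time, $F_\varepsilon(W_t)$ is therefore unchanged when $\varepsilon$ is decreased. So $\tau_\varepsilon$ increases to a stopping time $\tau^*$ as $\varepsilon\downarrow0$.

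Before $\tau_\varepsilon$ we have $q=\frac14$. By (15) and (17),
$$\tfrac14\mathbb E(\tau_\varepsilon\wedge t)\le\mathbb EY+\tfrac18\mathbb E(\tau_\varepsilon\wedge t).$$
Hence $\mathbb E\tau^*\le8\,\mathbb EY<\infty$. Now (17) gives $\mathbb E\hat W_{\tau_\varepsilon}+\varepsilon=\delta+\frac14\mathbb E\tau_\varepsilon$. By dominated convergence,
$$\mathbb E\hat W_{\tau^*}=\delta+\tfrac14\mathbb E\tau^*.$$
Thus (18) is an equality for $\tau^*$ and $\kappa=1$. In particular $\kappa=1$ minimizes its right side, which means that $\mathbb E\tau^*=4\delta/3$. ∎
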